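\documentclass[a4paper,11pt,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\Str}{\mathfrak{S}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Stratifications from Verdier duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse to Verdier duality for constructible sheaves. Let $F$ be a complex of sheaves of vector spaces on a finite dimensional, second countable, locally compact Hausdorff space. We assume only that a certain finite list of sheaves, obtained from $F$ by tensor products and duals, have finite dimensional stalks. We show that the space then has a canonical locally finite stratification by homology manifolds for which $F$ is constructible. Consequently, every class of sheaves which contains the constant sheaf and the skyscrapers, is stable under tensor products and duals, and satisfies biduality, consists of constructible sheaves. The proof recovers closed subsets from sheaves by a nilpotence argument, and derives a frontier inequality from biduality.
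\end{abstract}

\tableofcontents

\section{Introduction}

Theorems on Verdier duality usually begin with a stratification. Its local geometry is used to show that the sheaves which are locally constant along the strata, and have finite stalks, are stable under duality and agree with their double duals. This is how one proceeds for pseudomanifolds \cite{GM83,Bor84} and for subanalytic sets \cite[Chapter 8]{KS90}. It is also how Volpe \cite{Vol22} proceeds for conically smooth stratified spaces, with very general coefficients.

One would like to know how much of this geometry is needed. Volpe raises the question of which spaces should have a constructible dualizing sheaf, and shows that $C^0$-stratified spaces do. Ayala, Francis and Rozenblyum \cite[Problem 0.0.9]{AFR19} ask for checkable intrinsic conditions on a locally compact Hausdorff space under which the dualizing sheaf itself produces a stratification. In this paper we show that no geometry has to be assumed. Finiteness of stalks, together with the tensor product and the duality functor, already forces a stratification to exist.

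Two lines of earlier work are close to ours. Goresky and MacPherson \cite{GM83} construct canonical filtrations of a pseudomanifold by repeatedly removing the locus where certain sheaves are locally constant. Rourke and Sanderson \cite{RS99} and Nanda \cite{Nan20} study such filtrations for polyhedra and for regular CW complexes. In all these cases a stratification or a cell structure is known to exist, and this is why the process succeeds. The other line starts with Bredon's solution of Wilder's local orientability problem \cite{Bre69}. It continues with the work of Bredon \cite{Bre70}, Bryant \cite{Bry87} and Dydak and Walsh \cite{DW87}, and recently of Scholze \cite{Sch22} and Land and Volpe \cite{LV26}. There no stratification is given, but the stalks are assumed to be all isomorphic, and the outcome is local constancy, everywhere or on a dense open set. We assume neither a stratification nor any relation between different stalks.

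Let us fix the framework. Throughout, $k$ is a field. A \textit{space} is a second countable locally compact Hausdorff space of finite cohomological dimension over $k$. A \textit{sheaf} on $X$ is an object of the unbounded derived $\infty$-category $\Shv(X)$ of sheaves of $k$-vector spaces. It has \textit{perfect stalks} if the total cohomology of each stalk is finite dimensional. We write $\omega_X$ for the dualizing sheaf and $D=\sHom(-,\omega_X)$ for the duality functor, and we call $F$ \textit{reflexive} if the biduality map $F\to DDF$ is an equivalence.

\begin{definition}\label{words}
Let $F$ be a sheaf on $X$. The \textit{words in $F$ of height at most $0$} are $F$ and the constant sheaf $k_X$. The \textit{words of height at most $h+1$} are the sheaves $G$, $DG$ and $G\otimes G'$, where $G$ and $G'$ are words of height at most $h$. We say that $F$ is \textit{$h$-finite} if the finitely many words of height at most $h$ have perfect stalks.
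\end{definition}

\begin{definition}
A space is a \textit{homology manifold} of dimension $j$ if its dualizing sheaf is locally equivalent to $k[j]$. A \textit{homology stratification} of $X$ is a locally finite partition into connected locally closed homology manifolds, called strata, such that the frontier $\overline{S}\setminus S$ of each stratum $S$ is a union of strata of smaller dimension. A sheaf is \textit{constructible} for a partition if it has perfect stalks and its restriction to each piece is locally constant.
\end{definition}

Our main result is the following. Put $h(d)=4(d+4)^2$.

\begin{theorem}[Theorem \ref{main}]\label{intromain}
Let $X$ be a space of dimension at most $d$, and let $F$ be an $h(d)$-finite sheaf on $X$. Then $X$ has a canonical homology stratification $\Str(F)$ for which $F$ is constructible. Moreover $F$ and $k_X$ belong to a thick subcategory $\C(F)$ of constructible sheaves on which Verdier duality is an equivalence
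$$D:\C(F)^{\mathrm{op}}\xrightarrow{\ \simeq\ }\C(F).$$
Every stratification with connected strata for which $F$ is constructible and $D$ preserves constructibility refines $\Str(F)$.
\end{theorem}

The hypothesis concerns one point at a time. It does not even include a local bound on the size of the stalks. In this respect the theorem resembles the cell decomposition theorem of o-minimal geometry \cite{KPS86}, where a finiteness axiom likewise produces a decomposition into regular pieces. One consequence is that constructibility is a necessary condition for a theory of Verdier duality.

\begin{theorem}[Corollary \ref{converse}]
Let $\mathscr{A}$ be a class of reflexive sheaves on a space $X$ which is stable under $\otimes$ and $D$, and contains $k_X$ and the skyscraper sheaf $k_x$ of every point. Then every member of $\mathscr{A}$ is constructible for a homology stratification of $X$.
\end{theorem}

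For $F=k_X$, Theorem \ref{intromain} gives a finite list of intrinsic conditions under which the dualizing sheaf stratifies $X$. This solves, in homological form, the part of the problem of Ayala, Francis and Rozenblyum that asks for a stratification. We do not obtain the conical charts or the description by exit paths that they also ask for (see Remark \ref{wild}). In dimension two, however, the conditions characterize polyhedra among all compact metrizable spaces (Theorem \ref{polyhedra}).

We end with a comment on the proof. The main task is to show that the locus where $F$ is not locally constant has smaller dimension than $X$. The first difficulty is that the hypothesis mentions no subsets of $X$, so there is nothing on which to run an induction. We prove that, if $T$ is the support of a section of a sheaf $G$, then $k_T$ is a retract of a sheaf built from tensor powers of $G$. The hypothesis is therefore inherited by $T$. The second difficulty is that such supports might accumulate, and even be dense. This is excluded by an analogue of the inequality $\dim(\overline{A}\setminus A)<\dim A$ of tame geometry. If a sheaf $N$ accumulates along a closed set $K$ on which it vanishes, then the identity of $N$ is still visible along $K$. Dually, the fundamental class of $K$ is then hit by the evaluation map $N\otimes DN\to\omega_X$, and this is impossible unless $N$ has larger dimension than $K$.

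\subsection{Linear overview}

Section 2 recalls the dimension theory that we need, shows that finiteness of stalks implies biduality (Lemma \ref{bidual}), and proves the statement about supports (Proposition \ref{supports}). Section 3 contains the frontier inequality (Proposition \ref{frontier}) and the bound on the dimension of the singular locus (Proposition \ref{generic}). In Section 4 we construct the stratification and deduce the converse to Verdier duality. We then treat coefficients in local ring spectra, and give examples showing that tensor products cannot be omitted and that $k$ cannot be replaced by $\mathbb{Z}$. The appendix concerns two dimensional polyhedra.

\section{Supports}

The aim of this section is to pass from sheaves to closed subsets without losing the finiteness hypothesis.

\subsection{Finite dimensional spaces}

We refer to \cite{KS90,Spa88} for the six operations. When $X$ has finite covering dimension, $\Shv(X)$ is the $\infty$-category of sheaves with values in the derived category of $k$ that is used in \cite{Vol22}. Writing $(-)^\vee$ for the linear dual, we have
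\begin{equation}\label{formulas}
\begin{gathered}
\Gamma(U;DF)\simeq\Gamma_c(U;F)^\vee,\qquad \sHom(F,DG)\simeq D(F\otimes G),\\
Di_*\simeq i_*D,\qquad i^!D\simeq Di^*
\end{gathered}
\end{equation}
for $U$ open and $i$ a closed embedding. For $Z\subseteq X$ locally closed, $k_Z$ also denotes the extension by zero of the constant sheaf. The support $\supp F$ is the complement of the largest open set on which $F$ vanishes. The first formula and the fiber sequences $\Gamma_c(U\setminus\{x\};F)\to\Gamma_c(U;F)\to F_x$ show that $\supp DF=\supp F$.

The \textit{dimension} $\dim X$ is the least integer $d\geq-1$ such that $H^q_c(U;k)=0$ for all open $U$ and all $q>d$. Only the empty space has dimension $-1$. We use the following standard facts.

\begin{lemma}\label{dimension}
Let $X$ be a space.
\begin{enumerate}[(i)]
\item We have $\dim X\leq d$ if and only if $\omega_X$ is concentrated in degrees $\geq-d$. In particular, dimension can be computed locally.
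\item If $Z\subseteq X$ is closed, then $\dim X=\max(\dim Z,\dim(X\setminus Z))$.
\item If $\dim X\leq d$, a closed subset $Z$ has dimension $d$ if and only if $\cH^{-d}(\omega_X)$ has a nonzero local section supported in $Z$.
\item If $\dim X\leq d$, every sheaf of vector spaces $A$ satisfies $H^q_c(X;A)=0$ for $q>d$, and has an injective resolution of length at most $d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{formulas}), and (ii) from the long exact sequence for cohomology with compact supports. Part (iii) follows from (i) and $\omega_Z\simeq i^!\omega_X$. The vanishing in (iv) is in \cite[Section II.16]{Bre97}. Since all open subsets are $\sigma$-compact, it implies that the flabby dimension of $X$ is at most $d+1$, and over a field flabby sheaves are injective \cite[Exercises II.9 and II.10]{KS90}.
\end{proof}

A morphism of sheaves is a \textit{ghost} if it induces zero on all cohomology sheaves. The next lemma is a form of the usual ghost lemma \cite{Chr98}.

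\begin{lemma}\label{ghost}
Let $\dim X\leq d$, and let $f$ be a ghost in $\Shv(X)$. Then $f^{\otimes n}$ is null for $n\geq d+2$.
\end{lemma}

\begin{proof}
By the K\"unneth formula on stalks, $f^{\otimes n}$ is a composite of $n$ ghosts. By Lemma \ref{dimension}(iv) it is enough to prove the following: if all $\cH^q(G)$ have injective dimension at most $r$, then any composite of $r+1$ ghosts ending in $G$ is null.

Embed each $\cH^q(G)$ in an injective $I^q$, and let $I$ be the complex with terms $I^q$ and zero differential. Maps into $I$ are determined, up to homotopy, by arbitrary maps on cohomology sheaves. So ghosts into $I$ are null, and the embeddings come from a map $G\to I$. If $r=0$ we may take this map to be an equivalence. If $r>0$, a ghost into $G$ lifts to the fiber of $G\to I$. The cohomology sheaves of this fiber have injective dimension at most $r-1$, and we conclude by induction.
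\end{proof}

\begin{lemma}\label{dualizable}
A sheaf $F$ with perfect stalks is locally constant if and only if the map $\sHom(F,k_X)\otimes F\to\sHom(F,F)$ is an equivalence, that is, if and only if $F$ is dualizable. In particular, the locally constant sheaves with perfect stalks form a thick subcategory which is stable under $\otimes$.
\end{lemma}

\begin{proof}
The condition is local, and it holds for constant sheaves with perfect stalks. Conversely, let $F$ be dualizable and let $x\in X$. Near $x$ there is a map from the constant sheaf with value $F_x$ to $F$ which is an equivalence at $x$. Its cofiber $C$ is dualizable and $C_x=0$, so $\sHom(C,C)_x=0$. Hence the identity of $C$ vanishes near $x$.
\end{proof}

\subsection{Words and biduality}

Let $\T_h(F)$ be the thick subcategory of $\Shv(X)$ generated by the words in $F$ of height at most $h$. Then
\begin{equation}\label{heights}
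\T_h(F)\otimes\T_h(F)\subseteq\T_{h+1}(F),\qquad D\T_h(F)\subseteq\T_{h+1}(F),
\end{equation}
and $F$ is $h$-finite if and only if every object of $\T_h(F)$ has perfect stalks. Restriction to an open subset $U$ maps $\T_h(F)$ to $\T_h(F|_U)$ and preserves $h$-finiteness. For closed subsets we have the following.

\begin{lemma}\label{restriction}
Let $i:Z\to X$ be a closed embedding, and suppose that $k_Z$ and $G$ belong to $\T_a(F)$. Then $i_*\T_h(G|_Z)\subseteq\T_{a+1+h}(F)$. In particular, if $F$ is $(a+1+h)$-finite, then $G|_Z$ is $h$-finite.
\end{lemma}

\begin{proof}
Both $k_Z$ and $i_*(G|_Z)\simeq G\otimes k_Z$ lie in $\T_{a+1}(F)$, and $i_*$ commutes with $\otimes$ and $D$. Now use (\ref{heights}) and induction on $h$.
\end{proof}

The next lemma is a variant of the classical biduality theorem \cite[Proposition 3.4.3]{KS90}. The countability argument in it is of the kind used in \cite[Section II.17]{Bre97}.

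\begin{lemma}\label{bidual}
If $DDF$ has perfect stalks, then $F$ is reflexive. Moreover, given $q$ and a compact neighbourhood $K$ of a point $x$, there is a compact neighbourhood $K'\subseteq K$ of $x$ such that $H^q(K;F)\to H^q(K';F)$ has finite rank.
\end{lemma}

\begin{proof}
Choose a decreasing basis $K=K_0\supseteq K_1\supseteq\cdots$ of compact neighbourhoods of $x$, and put $V_n=H^q(K_n;F)$. By (\ref{formulas}), the sections of $DF$ with support in $K_n$ form the complex $\Gamma(K_n;F)^\vee$. This inverse system is interleaved with the system $\Gamma_c(U;DF)$, where $U$ runs through the open neighbourhoods of $x$. Using (\ref{formulas}) again, we identify the biduality map on $H^q$ of the stalks at $x$ with the canonical map
$$\varinjlim V_n\longrightarrow\varinjlim V_n^{\vee\vee}.$$

Fix $n$, and for $m\geq n$ let $I_m$ be the image of $V_m^\vee\to V_n^\vee$. Suppose that all $I_m$ are infinite dimensional, and choose linearly independent vectors $w_m\in I_m$. An element of $V_n^{\vee\vee}$ can take arbitrary values on the $w_m$. If it dies in the colimit, then it vanishes on some $I_m$, hence on all but finitely many of the $w_m$. So the image of $V_n^{\vee\vee}$ in the colimit surjects onto $\prod_m k/\bigoplus_m k$, contrary to the hypothesis.

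Thus some transition map $V_n\to V_m$ has finite rank. Its double dual then factors through $V_m$. As $n$ was arbitrary, the two colimits agree.
\end{proof}

So if $F$ is $(a+2)$-finite, every object of $\T_a(F)$ is reflexive. In that case
\begin{equation}\label{hom}
\sHom(G,G')\simeq D(G\otimes DG')\in\T_{a+3}(F)\qquad\text{for }G,G'\in\T_a(F).
\end{equation}

\subsection{Supports of sections}

The following proposition is our source of closed subsets. The use of tensor nilpotence to produce a retract is inspired by Mathew's descendable algebras \cite{Mat16}. No finiteness of stalks is needed here.

\begin{proposition}\label{supports}
Let $\dim X\leq d$, let $G\in\T_a(F)$, and let $s:k_X\to G$ be a morphism. Let $T$ be the support of the corresponding section of $\cH^0(G)$. Then $k_T\in\T_{a+2d+2}(F)$.
\end{proposition}

\begin{proof}
Put $n=2^{d+1}$, so that $n\geq d+2$. Let $\varepsilon:I\to k_X$ be the fiber of $s$, and form the cofiber sequence
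$$I^{\otimes n}\xrightarrow{\ \varepsilon^{\otimes n}\ }k_X\xrightarrow{\ \eta\ }R.$$
By (\ref{heights}) we have $R\in\T_{a+d+1}(F)$ and $R^{\otimes n}\in\T_{a+2d+2}(F)$. We show that $k_T$ is a retract of $R^{\otimes n}$.

At a point of $T$ the map $s$ is injective on the cohomology of the stalks. So $\varepsilon|_T$ is a ghost, and $\varepsilon^{\otimes n}|_T$ is null by Lemma \ref{ghost}. Hence $\eta|_T$ has a retraction, and so does $\eta^{\otimes n}|_T$. By adjunction we get a map $r:R^{\otimes n}\to k_T$ such that $r\circ\eta^{\otimes n}$ is the canonical map $k_X\to k_T$.

At a point outside $T$ the map $s$ is zero on the cohomology of the stalks, so $\varepsilon$ and $\varepsilon^{\otimes n}$ are surjective there. Thus $\eta|_{X\setminus T}$ is a ghost, and $\eta^{\otimes n}|_{X\setminus T}$ is null. The cofiber sequence $k_{X\setminus T}\to k_X\to k_T$ shows that $\eta^{\otimes n}$ factors through a map $t:k_T\to R^{\otimes n}$. The composite $r\circ t$ is the identity on the stalks of $k_T$, so it is an equivalence.
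\end{proof}

For any sheaf $N$ we put
$$E(N)=D(N\otimes DN),$$
and we let $u_N:k_X\to E(N)$ be the section adjoint to the evaluation map $N\otimes DN\to\omega_X$. Under the equivalence $E(N)\simeq\sHom(DN,DN)$ it corresponds to the identity. Hence \textit{the support of $u_N$ is $\supp N$}. If $N\in\T_a(F)$, then $N\otimes DN\in\T_{a+2}(F)$ and $E(N)\in\T_{a+3}(F)$.

\begin{definition}
The \textit{singular locus} $\Sigma(F)$ of a sheaf $F$ is the complement of the largest open subset on which $F$ is locally constant.
\end{definition}

\begin{corollary}\label{singular}
If $\dim X\leq d$ and $F$ is $2$-finite, then $k_{\Sigma(F)}\in\T_{2d+9}(F)$.
\end{corollary}

\begin{proof}
Let $\Theta$ be the cofiber of $\sHom(F,k_X)\otimes F\to\sHom(F,F)$. By (\ref{hom}) it lies in $\T_4(F)$, and by Lemma \ref{dualizable} its support is $\Sigma(F)$. Apply Proposition \ref{supports} to the section $u_\Theta$ of $E(\Theta)\in\T_7(F)$.
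\end{proof}

\section{Generic local constancy}

In this section we prove that the singular locus of a sufficiently finite sheaf has positive codimension (Proposition \ref{generic}).

\subsection{A frontier inequality}

For a sheaf $N$, let $\delta(N)$ be the largest dimension of the support of a local section of one of the sheaves $\cH^q(N)$. Such a support is locally closed, and $\delta(N)=-1$ exactly when $N=0$. Note that $\delta(N)$ can be much smaller than $\dim\supp N$.

\begin{lemma}\label{delta}
Let $N$ be a sheaf on $X$ with $\delta(N)\leq e$.
\begin{enumerate}[(i)]
\item We have $\delta(N\otimes G)\leq e$ for every sheaf $G$.
\item Every morphism $N\to\omega_X$ factors through the truncation $\tau_{\geq-e}N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A section of $\cH^q(N\otimes G)\cong\bigoplus_p\cH^p(N)\otimes\cH^{q-p}(G)$ is locally a finite sum of pure tensors. Its support is therefore locally contained in a finite union of supports of sections of the $\cH^p(N)$. Part (i) now follows from Lemma \ref{dimension}.

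The sheaf $\cH^q(N)$ is the filtered union of its subsheaves generated by finitely many local sections. Each of these has a finite filtration whose graded pieces have the form $k_T$, with $T$ a closed subset of the support of one of the generators. Hence $H^p_c(X;\cH^q(N))=0$ for $p>e$. The hypercohomology spectral sequence converges because $X$ is finite dimensional, and it gives $H^0_c(X;\tau_{<-e}N)=0$. By (\ref{formulas}), every morphism $\tau_{<-e}N\to\omega_X$ is null. This proves (ii).
\end{proof}

\begin{proposition}[Frontier inequality]\label{frontier}
Let $i:K\to X$ be a closed embedding with $\dim K=e\geq0$. Let $N$ be a sheaf on $X$ with $N|_K=0$ and $\delta(N)\leq e$. Assume that $N\otimes DN$ is reflexive and that $E(N)|_K$ is locally constant. Then
$$\dim(K\cap\supp N)<e.$$
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{dimension}(iii), the sheaf $\cH^{-e}(\omega_K)$ has a local section $\alpha$ whose germ at some point $x\in K\cap\supp N$ is nonzero. We are free to replace $X$ by a neighbourhood of $x$. So we may assume that $E(N)|_K$ is constant and that $\alpha$ is defined on all of $K$. Since $\omega_K$ lies in degrees $\geq-e$, we can regard $\alpha$ as a nonzero class in $H^{-e}(K;\omega_K)$.

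The germ of $u_N$ at $x$ is nonzero. Choose a map $E(N)_x\to k$ sending it to $1$, and extend it to a map of constant sheaves $\rho:E(N)|_K\to k_K$. The composite $\rho\circ u_N|_K$ is a locally constant function with value $1$ at $x$. After shrinking $X$ again, $u_N|_K$ therefore has a retraction.

Put $M=N\otimes DN$. As $M$ is reflexive, $D(E(N)|_K)\simeq i^!DDM\simeq i^!M$, and the dual of $u_N|_K$ is the map
$$i^!(\mathrm{ev}):i^!M\longrightarrow i^!\omega_X\simeq\omega_K.$$
This map thus has a section, and $\alpha$ comes from $H^{-e}(K;i^!M)$.

On the other hand, Lemma \ref{delta} shows that $\mathrm{ev}$ factors through $\tau_{\geq-e}M$. So $\alpha$ comes from $H^{-e}(K;i^!\tau_{\geq-e}M)$, which is the group of sections of $\cH^{-e}(M)$ supported in $K$. This group is zero because $M|_K=0$. We obtain $\alpha=0$, a contradiction.
\end{proof}

\subsection{The dimension of the singular locus}

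In a general space, a nowhere dense subset can have the same dimension as the whole. We first find pieces of $X$ where this does not happen.

\begin{lemma}\label{minimal}
Let $\dim X\leq d$ with $d\geq0$, and assume that $\omega_X$ has perfect stalks. Let $Z\subseteq X$ be closed of dimension $d$. Then there are an open set $U$ and a nonzero section of $\cH^{-d}(\omega_X)$ over $U$, whose support $K$ is contained in $Z$ and has the following properties.
\begin{enumerate}[(i)]
\item Every nonempty open subset of $K$ has dimension $d$.
\item Every locally closed nowhere dense subset of $K$ has dimension less than $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{dimension}(iii), there are nonzero local sections supported in $Z$, and the support of each of them satisfies (i). Suppose that none satisfies (ii). By the same lemma we can then choose nonzero sections $\alpha_n$ over open sets $U_n$, with supports $K_n\subseteq Z$, such that $K_{n+1}$ is a nowhere dense subset of $K_n$. We may arrange that $\overline{U_{n+1}}$ is compact and contained in $U_n$.

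The sets $K_n\cap\overline{U_{n+1}}$ are compact, nonempty and decreasing, so some point $x$ lies in all the $K_n$. If $\alpha_n$ were a linear combination of the $\alpha_m$ with $m>n$ on a neighbourhood of $x$, then $K_{n+1}$ would contain a neighbourhood of $x$ in $K_n$. Hence the germs of the $\alpha_n$ at $x$ are linearly independent. This contradicts the hypothesis on $\omega_X$.
\end{proof}

Put $b(d)=(d+1)(2d+14)$, so that $b(-1)=0$ and $b(d)=b(d-1)+4d+14$.

\begin{proposition}\label{generic}
Let $d\geq0$, let $X$ be a space of dimension at most $d$, and let $F$ be a $b(d)$-finite sheaf on $X$. Then $\dim\Sigma(F)<d$.
\end{proposition}

\begin{proof}
We argue by induction, assuming the statement for all integers $e$ with $0\leq e<d$. Put $b'=b(d-1)+2d+7$, so that $b(d)=b'+2d+7$. We begin with a special case.

\medskip
\noindent\textit{Claim. Let $Y$ be a space of dimension at most $d$ in which every locally closed nowhere dense subset has dimension less than $d$. Let $G$ be a $b'$-finite sheaf on $Y$. Then $\Sigma(G)$ is nowhere dense.}
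\medskip

Let $V_0\subseteq Y$ be open and nonempty, and put $G_0=G|_{V_0}$. We must find a nonempty open subset of $V_0$ on which $G$ is locally constant. Suppose that a sheaf $G_r$ on $V_r$ has been defined, and that one of its cohomology sheaves has a local section whose support has nonempty interior. Choose a nonempty open set $V_{r+1}$, with compact closure in $V_r$, on which this section is nowhere zero and is represented by a map $k[q]\to G_r$. Let $G_{r+1}$ be the cofiber of this map. At every point of $V_{r+1}$, the total dimension of the stalk has dropped by one. The process must stop, since otherwise $\bigcap_rV_r$ is nonempty and $G$ has an infinite dimensional stalk there.

We arrive at a nonempty open set $V=V_r$ and a sheaf $N=G_r\in\T_0(G|_V)$ such that all local sections of all $\cH^q(N)$ have nowhere dense support. If $N$ vanishes on a nonempty open set, then $G$ is there an iterated extension of shifts of the constant sheaf, and so it is locally constant by Lemma \ref{dualizable}. It remains to exclude the possibility that $\supp N=V$.

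In that case $e=\delta(N)$ satisfies $0\leq e<d$. After shrinking $V$, there is a map $k[q]\to N$ defining a section whose support $L$ has dimension $e$. The set $L$ is closed and nowhere dense in $V$, and $k_L\in\T_{2d+2}(G|_V)$ by Proposition \ref{supports}. Put
$$N'=N\otimes k_{V\setminus L}\in\T_{2d+3}(G|_V).$$
Then $N'|_L=0$ and $\delta(N')\leq e$. Since $L$ is nowhere dense, we still have $\supp N'=V$. The sheaf $N'\otimes DN'$ lies in $\T_{2d+5}(G|_V)$, so it is reflexive. The sheaf $E(N')$ lies in $\T_{2d+6}(G|_V)$, so $E(N')|_L$ is $b(d-1)$-finite by Lemma \ref{restriction}.

By the inductive hypothesis applied to $L$, the singular locus of $E(N')|_L$ has dimension less than $e$. Remove it from $V$. What is left of $L$ still has dimension $e$, and is contained in $\supp N'$. This contradicts Proposition \ref{frontier}, and the claim is proved.

\medskip
Now suppose that $\dim\Sigma(F)=d$. Choose $U$ and $K\subseteq\Sigma(F)$ as in Lemma \ref{minimal}. The set $K$ is the support of the section defined by a map $k_U\to\omega_U[-d]$, and $\omega_U\in\T_1(F|_U)$. By Proposition \ref{supports}, both $k_K$ and $N=k_{U\setminus K}$ lie in $\T_{2d+3}(F|_U)$. As before, $N\otimes DN$ is reflexive and $E(N)\in\T_{2d+6}(F|_U)$. By Lemma \ref{restriction}, the sheaves $F|_K$ and $E(N)|_K$ are $b'$-finite.

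The claim applies to $Y=K$, and shows that the singular loci of these two sheaves are nowhere dense in $K$. Remove them from $U$. By Lemma \ref{minimal}(i), the set $K$ still has dimension $d$. Since $\delta(N)\leq d$, Proposition \ref{frontier} shows that $K$ is not contained in $\supp N$, which is the closure of $U\setminus K$ in $U$. So $K$ contains a nonempty open subset of $X$, and $F$ is locally constant on this subset. This contradicts $K\subseteq\Sigma(F)$.
\end{proof}

\section{The canonical stratification}

We can now run the procedure of Goresky and MacPherson \cite{GM83}. Proposition \ref{generic} shows that each step lowers the dimension, and Corollary \ref{singular} shows that the hypothesis survives each step. Recall that $h(d)=4(d+4)^2$. The theorem also applies to a finite family of sheaves, by taking $F$ to be their direct sum.

\begin{theorem}\label{main}
Let $X$ be a space of dimension at most $d$, and let $F$ be an $h(d)$-finite sheaf on $X$. There are a homology stratification $\Str(F)$ of $X$ and a thick subcategory $\C(F)\subseteq\Shv(X)$, containing $F$ and $k_X$, with the following properties.
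\begin{enumerate}[(i)]
\item Every object of $\C(F)$ is constructible for $\Str(F)$. If $s:S\to X$ is the inclusion of a stratum, then $\C(F)$ is stable under $s_!s^*$ and $s_*s^!$.
\item Every object of $\C(F)$ is reflexive, and $D$ restricts to an equivalence $\C(F)^{\mathrm{op}}\simeq\C(F)$.
\item Every homeomorphism $g$ of $X$ with $g^*F\simeq F$ permutes the strata.
\item Let $\mathfrak{T}$ be a partition of $X$ into connected locally closed subsets. If $F$ is constructible for $\mathfrak{T}$, and $D$ preserves the sheaves constructible for $\mathfrak{T}$, then $\mathfrak{T}$ refines $\Str(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We identify sheaves on closed subsets with their pushforwards to $X$. Put
$$a_j=1+(d-j)(2d+12)\qquad(0\leq j\leq d).$$
Then $a_j+1+b(d)\leq4d^2+28d+16\leq h(d)$. In particular, all objects of $\T_{a_0}(F)$ are reflexive and have perfect stalks.

\medskip
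\noindent\textit{The filtration.} We construct closed subsets $X=X_d\supseteq\dots\supseteq X_0\supseteq X_{-1}$ with $\dim X_j\leq j$. For $j\geq0$ we also construct a sheaf $H_j$ on $X_j$, having $k_{X_j}$ as a summand, such that
$$G_j:=H_j\oplus DH_j\in\T_{a_j}(F).$$
We start with $H_d=F\oplus k_X$. Suppose that $X_j$ and $H_j$ are given. Let $V_j$ be the largest open subset of $X_j$ on which $G_j$ is locally constant and $\omega_{X_j}$ is concentrated in degree $-j$. Define
$$X_{j-1}=X_j\setminus V_j,\qquad H_{j-1}=G_j|_{X_{j-1}}.$$

We check the two requirements. By Lemma \ref{restriction}, the sheaf $G_j$ on $X_j$ is $b(d)$-finite. So $\dim\Sigma(G_j)<j$ by Proposition \ref{generic}. Since $\omega_{X_j}$ is a summand of $G_j$, it is locally constant with perfect stalks on $O=X_j\setminus\Sigma(G_j)$. Since $k_{X_j}$ is reflexive, $\sHom(\omega_{X_j},\omega_{X_j})\simeq k_{X_j}$. Hence the stalks of $\omega_{X_j}$ on $O$ are one dimensional. It follows that $O$ is the disjoint union of open sets $O_e$, for $0\leq e\leq j$, where $O_e$ is empty or a homology manifold of dimension $e$. We have $V_j=O_j$, and Lemma \ref{dimension} gives $\dim X_{j-1}\leq j-1$. In particular $X_{-1}$ is empty.

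By Corollary \ref{singular}, $k_O$ belongs to $\T_{2d+9}(G_j)$. So does its summand $k_{V_j}$, and therefore so does $k_{X_{j-1}}$. Thus $G_{j-1}\in\T_{2d+11}(G_j)$. For $j\geq1$, Lemma \ref{restriction} shows that this category is contained in $\T_{a_j+2d+12}(F)=\T_{a_{j-1}}(F)$. This completes the construction.

\medskip
\noindent\textit{The category.} Let $\C(F)$ be the thick subcategory generated by $G_0,\dots,G_d$. It is contained in $\T_{a_0}(F)$, so its objects are reflexive and have perfect stalks. As $DG_j\simeq G_j$, we obtain (ii).

For $l<j$ the sheaf $G_j|_{X_l}$ is a summand of $G_l$, and for $l\geq j$ it is $G_j$. This has two consequences. First, by Lemma \ref{dualizable}, every object of $\C(F)$ is locally constant on each $V_l$. Second, $\C(F)$ is stable under $-\otimes k_{X_l}$, and hence under $-\otimes k_{V_l}$. Let $s:S\to X$ be the inclusion of an open and closed subset of some $V_l$. Then $k_S$ is a summand of $k_{V_l}$, so $\C(F)$ is stable under
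$$s_!s^*\simeq-\otimes k_S\qquad\text{and}\qquad s_*s^!\simeq D(k_S\otimes D(-)).$$
Since $S$ is open in $X_l$, applying the second functor to $k_{X_l}$ shows that the sheaf $J_S=s_*k_S$ belongs to $\C(F)$.

\medskip
\noindent\textit{The strata.} Apply the last assertion of Lemma \ref{bidual} to the constant sheaf on $X_j$, with $q=0$. It shows that every compact neighbourhood $K$ of a point contains a neighbourhood of that point which meets only finitely many components of $K$. Hence $X_j$ is locally connected, and the components of $V_j$ are open in $V_j$. We let $\Str(F)$ consist of the components of all the $V_j$. They are homology manifolds, and the preceding step proves (i).

Suppose that every neighbourhood of a point $x$ meets infinitely many components of $V_j$. Choose distinct components $S_n$ and points of $S_n$ converging to $x$. Split $\mathbb{N}$ into infinitely many infinite subsets $A$. The characteristic functions of the sets $\bigcup_{n\in A}S_n$ have linearly independent germs in $H^0((J_{V_j})_x)$. This is impossible, as $J_{V_j}$ has perfect stalks. So the partition is locally finite.

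Let $S$ be a component of $V_j$. The stalk of $J_S$ at $x$ is nonzero exactly when $x\in\overline{S}$. Since $J_S$ is locally constant on each stratum, $\overline{S}$ is a union of strata. Since $S$ is closed in $V_j$, its frontier lies in $X_{j-1}$. Thus $\Str(F)$ is a homology stratification.

\medskip
The construction involves no choices, which gives (iii). In the situation of (iv), Lemma \ref{dualizable} shows that the sheaves constructible for $\mathfrak{T}$ form a thick subcategory stable under $\otimes$, and by assumption it is stable under $D$. It therefore contains $\T_{a_0}(F)$, and in particular each $k_{X_j}$. So every piece of $\mathfrak{T}$, being connected, lies in a single $V_j$, and hence in a single stratum.
\end{proof}

\begin{corollary}\label{converse}
For a sheaf $F$ on a space $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item The sheaf $F$ belongs to a class of reflexive sheaves which is stable under $\otimes$ and $D$, and contains $k_X$ and $k_x$ for all $x\in X$.
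\item Every word in $F$ has perfect stalks.
\item Every word in $F$ is constructible for some homology stratification of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). Let $G$ be a word in $F$ and let $x\in X$. The class contains $G\otimes k_x$, so it contains the skyscraper sheaf with value $G_x\otimes G_x^\vee$. A reflexive vector space is finite dimensional, so $H^0(G_x\otimes G_x^\vee)$ is finite dimensional. This forces $G_x$ to be perfect, which proves (ii).

Assume (ii). The words in $F$, together with the skyscraper sheaves having perfect value, form a class which is stable under $\otimes$ and $D$ and whose members have perfect stalks. Lemma \ref{bidual} gives (i). Moreover every word in $F$ is $h$-finite for all $h$, so Theorem \ref{main} gives (iii). Finally, (iii) implies (ii) by definition.
\end{proof}

\begin{remark}
On a conically smooth stratified space, the constructible sheaves are stable under $D$ by the main theorem of \cite{Vol22}. They therefore satisfy the conditions of Corollary \ref{converse}. By Theorem \ref{main}(iv), the components of the strata of any conically smooth stratification of $X$ refine the stratification $\Str(k_X)$, which depends only on the topology of $X$.
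\end{remark}

The conclusion of Theorem \ref{main} passes from a residue field to a local ring spectrum, such as the $p$-local sphere.

\begin{corollary}
Let $R$ be a connective $E_\infty$-ring such that $\pi_0R$ is local with residue field $k$. Let $X$ be a space of covering dimension at most $d$, and let $F$ be a sheaf of $R$-modules on $X$ with dualizable stalks. If $F\otimes_Rk$ is $h(d)$-finite, then $F$ is locally constant on each stratum of $\Str(F\otimes_Rk)$.
\end{corollary}

\begin{proof}
Let $x$ be a point of a stratum $S$. Since $F_x$ is a compact $R$-module, near $x$ there is a map from the constant sheaf with value $F_x$ to $F|_S$ which is an equivalence at $x$. Its cofiber $C$ has dualizable stalks. By Lemma \ref{dualizable} the sheaf $C\otimes_Rk$ is locally constant, so it vanishes near $x$. Nakayama's lemma, applied to the lowest homotopy group, shows that the stalks of $C$ vanish near $x$. As $S$ has finite covering dimension, sheaves on $S$ are hypercomplete. Hence $C$ vanishes near $x$.
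\end{proof}

We finish with three examples concerning the hypotheses.

\begin{example}
Tensor products cannot be left out of Definition \ref{words}. Choose half-open segments $I_n\subseteq\mathbb{R}^2$, with disjoint closures and dense union, whose lengths tend to zero. Put $F=\bigoplus_nk_{I_n}$. If $V$ is a relatively compact open subset of an open set $U$, then all but finitely many of the segments meeting $V$ are contained in $U$, and $\Gamma_c(I_n;k)=0$. By (\ref{formulas}) it follows that $DF\simeq\bigoplus_nDk_{I_n}$, which is a shift of a sheaf of the same form. So $F$, $DF$ and $DDF$ have perfect stalks, and $F$ is reflexive. Nevertheless $F$ is nowhere locally constant. Here $F\otimes DF$ is a shift of the sum of the constant sheaves on the open segments, and every stalk of $D(F\otimes DF)$ is infinite dimensional.
\end{example}

\begin{example}
The approach suggested in \cite{AFR19} starts from the condition that $\omega_X$ has finite stalks. This alone is not enough. The comb
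$$X=([0,1]\times\{0\})\cup\bigcup_{n\geq2}\big(\{1/n\}\times[0,1/n]\big)$$
is a compact absolute retract whose local homology groups have total dimension at most two. The dimension is two exactly at the points $(1/n,0)$, $n\geq2$. Each of these points is therefore a stratum of any partition into connected sets for which $\omega_X$ is constructible. No such partition is locally finite.
\end{example}

\begin{example}
The theorem is false over $\mathbb{Z}$. In $\mathbb{R}^2$, let $A$ be the horizontal axis, and let $B$ be the graph of the distance function to a Cantor set. Put $F=(\mathbb{Z}/2)_A\oplus(\mathbb{Z}/3)_B$. Since $\mathbb{Z}/2\otimes^{L}\mathbb{Z}/3=0$, every word in $F$ is a sum of constant sheaves on $\mathbb{R}^2$, on $A$ and on $B$, with perfect values. But $A\cap B$ is a Cantor set, so it is not a locally finite union of connected strata.
\end{example}

\begin{remark}\label{wild}
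One cannot expect conical charts in Theorem \ref{main}. Let $A\subseteq\mathbb{R}^3$ be any closed subset homeomorphic to a line. Then $Dk_A\simeq k_A[1]$, so every word in $k_A$ is a shift of $k_A$ or of the constant sheaf. The strata of $\Str(k_A)$ are $A$ and its complement, however wildly $A$ is embedded. A description by exit paths would need additional hypotheses on local fundamental groups, which we do not address.
\end{remark}

\appendix
\section{Polyhedra of dimension two}

In low dimensions homology manifolds are manifolds, and Theorem \ref{main} becomes a triangulation theorem. In this appendix $k=\mathbb{F}_2$. We use two classical results.
\begin{itemize}
\item If $n\leq2$ and all stalks of the dualizing sheaf of a space are $k[n]$, then the space is a topological $n$-manifold (Wilder; see \cite[Section V.16]{Bre97}).
\item A surface with finite dimensional cohomology and finitely many boundary components is the complement of a finite set in a compact surface (see \cite{BM79}).
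\end{itemize}

\begin{theorem}\label{polyhedra}
Let $X$ be a compact metrizable space of cohomological dimension at most $2$ over $\mathbb{F}_2$. Then $X$ is homeomorphic to a finite polyhedron if and only if $k_X$ is $h(2)$-finite.
\end{theorem}

\begin{proof}
On a polyhedron, all words in $k_X$ are constructible for a triangulation \cite[Chapter 8]{KS90}. For the converse, consider the filtration $X_0\subseteq X_1\subseteq X_2=X$ from the proof of Theorem \ref{main}. There are finitely many strata, and they are topological manifolds. The set $X_0$ is finite. The limit set of an end of a one dimensional stratum is a connected subset of $X_0$, hence a point. So $X_1$ is a finite graph.

Write $V=V_2$ and $J=J_V$. Since $k=\mathbb{F}_2$, we have $\omega_V\simeq k_V[2]$ and thus $Dk_V\simeq J[2]$. We claim that $J_x$ is concentrated in degree zero for $x\in V_1$. Apply $x^!$ to the cofiber sequence $k_V\to J\to J|_{X_1}$. The first term becomes $J_x^\vee[-2]$, by reflexivity. The second becomes zero. The third becomes $J_x[-1]$, because $J$ is locally constant on the $1$-manifold $V_1$. Hence $J_x\simeq J_x^\vee$. As $J$ lies in degrees $\geq0$, the claim follows.

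Next we cut $X$ open along $X_1$, using Fox's completion \cite{Fox57}. Each stalk $\cH^0(J)_x$ is a finite Boolean algebra. Let $Y$ be the set of pairs consisting of a point $x\in X$ and an atom of this algebra, and let $\pi:Y\to X$ be the projection. For $U\subseteq X$ open and $B$ a component of $U\cap V$, declare to be open the set of pairs with $x\in U$ whose atom lies under the characteristic function of $B$. As in the proof of local finiteness above, only finitely many components of $U\cap V$ accumulate at a given $x\in U$. So each atom at $x$ lies under exactly one of them, and these sets form a basis for a second countable Hausdorff topology.

The map $\pi$ is closed with finite fibers, so $Y$ is compact. It is a homeomorphism over $V$. It is a finite covering over $V_1$, since $\cH^0(J)$ is locally constant there. The subset $V$ is dense in $Y$, and it meets each basic open set in a connected set. Put $P=\pi^{-1}(X_0)$, $M=Y\setminus P$ and $A=\pi^{-1}(V_1)$.

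By the claim and the connectedness just noted, the pushforward of $k_V$ to $M$ is $k_M$. Hence, over $X\setminus X_0$, we have $\pi_*k_M\simeq J$ and $\pi_*\omega_M\simeq DJ\simeq k_V[2]$. So the stalks of $\omega_M$ vanish along $A$. Let $M'$ be the double of $M$ along $A$. The cofiber sequence $\omega_A\to\omega_M\oplus\omega_M\to\omega_{M'}$ shows that all stalks of $\omega_{M'}$ are $k[2]$. Thus $M'$ is a surface. The closed $1$-submanifold $A\subseteq M'$ is locally flat by the Schoenflies theorem, and it has one copy of $V$ on each side. So $M$ is a surface with boundary $A$.

The boundary $A$ has finitely many components. Moreover $H^*(M;k)\cong H^*(X;J)$ is finite dimensional in each degree. Indeed $J$ is reflexive and $X$ is compact, so $\Gamma(X;J)\simeq\Gamma(X;J)^{\vee\vee}$ by (\ref{formulas}). Hence $M$ is the complement of a finite set in a compact surface. Each point of the finite set $P$ has a basis of neighbourhoods whose intersections with $M$ are connected and nonempty. So $Y$ is the end compactification of $M$, and is therefore a compact surface with $\partial Y\subseteq A\cup P$.

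Finally, triangulate $X_1$ with $X_0$ among the vertices, and lift this triangulation to $A\cup P$. Extend it to a triangulation of $Y$. The space $X$ is obtained by gluing $Y$ to $X_1$ along the map $A\cup P\to X_1$, which sends each simplex homeomorphically onto a simplex. After subdivision, $X$ is a finite simplicial complex.
\end{proof}

\end{document}
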